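# A short proof of Thomsen's structure theorem for the C\*-algebras of one-dimensional solenoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomsen proved that the homoclinic algebra and the two heteroclinic algebras of a one-dimensional solenoid are, up to stabilization, simple unital AH-algebras with real rank zero, no dimension growth and a unique trace. We give one short argument for all three. The local product structure supplies a full projection in the central sequence algebra that compresses the algebra into matrices. This alone implies tracial rank zero and uniqueness of the trace.

## 1. Introduction

A *pre-solenoid* is a continuous map $h$ of a finite graph $\Gamma$ to itself satisfying the following conditions.

- *Expansion:* there are $C>0$ and $\mu>1$ such that $d(h^nx,h^ny)\ge C\mu^nd(x,y)$ whenever the interval $[x,y]$ and its image under $h^n$ each lie in an edge.
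- *Nonfolding:* each $h^n$ is locally injective on each edge.
- *Markov:* $h$ maps vertices to vertices.
- *Mixing:* each edge is mapped onto $\Gamma$ by some power of $h$.
- *Flattening:* for some $k$, every point has a neighbourhood whose image under $h^k$ is an open arc.

The associated *1-solenoid* is $X=\{(x_i)_{i\ge0}:h(x_{i+1})=x_i\}$, with the homeomorphism $\varphi((x_i))=(h(x_i))$. We write $\mathcal K$ for the compact operators.

**Theorem A** (Thomsen [T1]). *The homoclinic algebra of a 1-solenoid is a simple unital AH-algebra with real rank zero, no dimension growth and a unique tracial state. The heteroclinic algebras of $\varphi$ and $\varphi^{-1}$ are each isomorphic to $A\otimes\mathcal K$ for an algebra $A$ with the same properties.*

### Known proofs

Thomsen's proof ends with the following consequence of the classification theorems of Lin [L1] and Elliott–Gong [EG], stated in [Ph, Proposition 3.7].

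**(L)** *A simple separable unital nuclear C\*-algebra that has tracial rank zero and satisfies the UCT is an AH-algebra with real rank zero and no dimension growth. It is an AT-algebra if its K-theory is torsion free.*

The work lies in proving tracial rank zero. For $\varphi$, Thomsen analyses an inductive limit of subhomogeneous algebras, and applies a theorem of Phillips on real rank and a theorem of Lin on tracial rank. For $\varphi^{-1}$, he uses a dihedral action, a Bratteli–Vershik model and Phillips's theory of the tracial Rokhlin property.

A later route covers all mixing Smale spaces. Deeley and Strung [DS] proved finite nuclear dimension using dynamic asymptotic dimension. Deeley, Goffeng and Yashinski [DGY] then obtained projections and real rank zero. They use the Elliott–Gong–Lin–Niu classification, the Tikuisis–White–Winter theorem, Rørdam's real rank theorem and Hou's uniqueness of the trace. Tracial rank zero follows from general theorems, such as the recent [L2, Theorem 13.8].

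### What is new

We give an elementary proof of the following statement. The statement follows from the later route; the new contribution is the proof.

**Theorem B.** *Suppose that the stable and unstable algebras $S,U$ of a mixing Smale space contain nonzero projections. Then the homoclinic algebra $H$, and all nonzero unital corners of $S$ and $U$, have tracial rank zero and a unique tracial state.*

The proof consists of an abstract criterion (Section 2) and two estimates on matrix entries (Section 3). It needs no building blocks, dimension theory, quasidiagonality or $\mathcal Z$-stability. It also needs no prior knowledge of traces, real rank or K-theory.

Section 4 writes down the two projections for a 1-solenoid and deduces Theorem A. Besides (L), we quote only standard facts about Smale spaces and their algebras, and Wieler's criterion for an inverse limit to be a Smale space. These are stated where they are used.

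Section 5 is not needed for Theorem A. It recovers Thomsen's supplementary result that the algebras are AT exactly in the oriented case. No result of [T1] is used.

**Borrowed ideas.** The criterion strengthens the hypothesis of Popa's local approximation property [Po], and repeated cutting is a familiar way to obtain tracial approximation; see [Wn]. The product coordinates come from Putnam's proof that $H$ is Morita equivalent to $S\otimes U$ [Pu]. Lemmas 4 and 5 build on the asymptotic commutation and compactness phenomena in [Pu] and [KPW, Section 6]. The projection in Section 4 is of Powers–Rieffel type [Ri].

## 2. A criterion for tracial rank zero

For projections, $[p]\le[q]$ denotes Murray–von Neumann subequivalence, and addition denotes direct sum. Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $A_\omega$ be the norm ultrapower of $A$. "For most $n$" means for all $n$ in some member of $\omega$. Projections over $A_\omega$ lift to sequences of projections, and subequivalences between them then hold for most $n$.

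Let $A$ be simple and unital, let $\mathcal F\subset A$ be finite, and let $\varepsilon>0$. Call a projection $r\in A$ a *remainder* if there is a finite-dimensional subalgebra $D\subset A$ with unit $1-r$ such that
$$\operatorname{dist}(a,\,D\oplus rAr)<\varepsilon\qquad(a\in\mathcal F).$$
The algebra $A$ has *tracial rank zero* if, for all $\mathcal F,\varepsilon$ and every nonzero $c\ge0$, some remainder $r\neq1$ is equivalent to a projection in $\overline{cAc}$.

**Definition.** A *cut* of a unital C\*-algebra $A$ is a sequence of matrix algebras $F_n\subset A$ such that $F=\prod_\omega F_n\subset A_\omega$ and its unit $p$ satisfy:

1. $p$ is a full projection in $A_\omega\cap A'$;
2. $pA\subset F$.

**Lemma 1.**

(a) *Let $r$ be a projection in a C\*-algebra $B$. Let $E_n\subset B$ be subalgebras, each isomorphic to the compact operators on some Hilbert space, and put $E=\prod_\omega E_n$. If $p\in E$ is a projection with $p\le r$, then $pEp=\prod_\omega F_n$ for some matrix algebras $F_n\subset rBr$ (possibly zero).*

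(b) *Existence of a cut passes to nonzero unital corners, minimal tensor products and matrix algebras.*

*Proof.* (a) Lift $p$ to projections $p_n\in E_n$, and also to projections $p_n'\in rBr$. Since $\|p_n-p_n'\|\to_\omega0$, there are unitaries $u_n\to_\omega1$ in the unitization of $B$ with $u_np_nu_n^*=p_n'$ for most $n$. For these $n$, take $F_n=u_np_nE_np_nu_n^*$.

(b) For $rAr$, apply (a) to $rp\in F$. The projection $rp$ is full because $z\mapsto rz$ is a unital homomorphism between the central sequence algebras. For tensor products use $F_n\otimes F_n'$, and for matrices use $M_k(F_n)$. ∎

**Proposition 2.** *A simple unital C\*-algebra with a cut has a unique tracial state and tracial rank zero.*

*Proof.* We may assume that $A$ is infinite-dimensional. By fullness, there is $N$ with $[1]\le N[p]$ over $A_\omega\cap A'$. Multiplying by a projection $z\in A$ gives
$$[z]\le N[zp]\quad\text{over }A_\omega.\tag{1}$$
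The map $a\mapsto pa$ is a unital homomorphism $A\to F$, and it is injective by simplicity.

*Step 1: the trace.* Let $\operatorname{tr}$ be the limit of the normalized traces of the $F_n$. Then $\tau_0(a)=\operatorname{tr}(pa)$ is a tracial state on $A$. For any tracial state $\tau$, the induced trace $\tau_\omega$ restricts on $F$ to $\tau_\omega(p)\operatorname{tr}$. Hence
$$\tau(a)\ge\tau_\omega(pa)\ge\tau_0(a)/N\qquad(a\ge0).$$
Every extreme tracial state therefore equals $\tau_0$. By Krein–Milman, $\tau_0$ is the only tracial state.

*Step 2: a small projection.* Fix $\mathcal F,\varepsilon$ and $c$. The algebra $\overline{cAc}$ is infinite-dimensional, so it contains a positive element $c'$ with at least $N$ spectral values above $1/2$. Lift $pc'$ to positive elements $d_n\in F_n$, and let $p_n$ be the unit of $F_n$.

For most $n$, we have $\|p_nc'p_n-d_n\|<1/4$, and the spectral projection $g$ of $d_n$ for $(1/2,\infty)$ has rank at least $N$ in $F_n$. Fix such an $n$. Then $gc'g\ge g/4$, so $g$ is equivalent to a projection in $\overline{cAc}$. Let $b_0$ be a minimal projection of $F_n$. By simplicity there is $m\ge1$ with
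$$[1]\le m[b_0],\qquad N[b_0]\le[g].$$

*Step 3: repeated cutting.* We construct remainders $r_j$ and projections $b_j\in A$ such that
$$[r_j]\le m[b_j],\qquad (N+j)[b_j]\le[g].\tag{2}$$
Start with $r_0=1$ and $D=0$. Given $r=r_j$, its algebra $D$, and $b=b_j$, put $r'=r(1-p)$ and $b'=b(1-p)$. Since $a\mapsto a(1-p)$ is a homomorphism, $[r']\le m[b']$. By (1), $[b']\le[b]\le N[bp]$, and so
$$(N+j+1)[b']\le(N+j)[b']+N[bp]\le(N+j)[b]\le[g].$$

By Lemma 1(a), $rpFrp=\prod_\omega F_n'$ with matrix algebras $F_n'\subset rAr$. The projections $r_n'=r-1_{F_n'}$ lift $r'$. For $y\in rAr$, the decomposition $y=yp+y(1-p)$ shows that
$$\operatorname{dist}(y,\,F_n'\oplus r_n'Ar_n')\to_\omega0.$$
Thus, for most $n$, $r_n'$ is a remainder with algebra $D\oplus F_n'$. Lift $b'$ to projections $b_n'$. For most $n$, the pair $r_{j+1}=r_n'$, $b_{j+1}=b_n'$ also satisfies (2). This completes the induction.

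We have $r_m\le r_1\ne1$, and (2) gives $[r_m]\le m[b_m]\le[g]$. ∎

## 3. Proof of Theorem B

### Standard facts

We use the following facts from [Ru, Pu, PS]. In a Smale space $(X,\varphi)$, local stable sets $X^s(x,\varepsilon)$ are uniformly contracted by $\varphi$, and local unstable sets $X^u(x,\varepsilon)$ by $\varphi^{-1}$. For nearby $x,y$, the sets $X^s(x,\varepsilon)$ and $X^u(y,\varepsilon)$ meet in a single point $[x,y]$, which depends continuously on $x,y$. Two points are *stably* (*unstably*) *equivalent* if their orbits are asymptotic in forward (backward) time. They are *homoclinic* if both hold.

Assume that $\varphi$ is mixing. Periodic points are dense. Passing to a power does not change the three relations, so we may assume that there is a fixed point $o$. Let $W^s$ and $W^u$ be its stable and unstable classes, topologized by the local stable and unstable sets. The countable set $\Omega=W^s\cap W^u$ is dense in $X$, $W^s$ and $W^u$.

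There are three étale equivalence relations:

- $G^h$, homoclinic equivalence on $X$;
- $G^s$, stable equivalence on $W^u$;
- $G^u$, unstable equivalence on $W^s$.

To describe their topologies, fix a small $\varepsilon_0>0$ and define sets of pairs $(x,y)$ by
$$\begin{aligned}
K_N^h:&\quad d(\varphi^kx,\varphi^ky)\le\varepsilon_0\ \text{ for }|k|\ge N;\\
K_N^s:&\quad d(\varphi^kx,\varphi^ky)\le\varepsilon_0\ \text{ for }k\ge N,\qquad d(\varphi^kx,o),\,d(\varphi^ky,o)\le\varepsilon_0\ \text{ for }k\le-N.
\end{aligned}$$
These sets are compact in $G^h$ and $G^s$ respectively, they carry the topology of $X\times X$, and their interiors exhaust the groupoids. On each of them, the displayed distances tend to zero uniformly as $|k|\to\infty$. Time reversal gives the description of $G^u$.

The three groupoids are minimal and amenable. Their C\*-algebras $H,S,U$ are therefore simple, separable and nuclear, and satisfy the UCT [Tu]. The algebra $H$ is unital. In Thomsen's terminology, $H$ is the homoclinic algebra, and the heteroclinic algebras of $\varphi$ and $\varphi^{-1}$ are isomorphic to $S\otimes\mathcal K$ and $U\otimes\mathcal K$ [T2, Theorem 4.17].

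The set $\Omega$ is a single class of each relation. So all three algebras act faithfully on $\ell^2(\Omega)$, a compactly supported function $a$ acting as the matrix $(a(x,y))$. We extend such functions by zero to $X\times X$. The formula
$$\alpha(a)(x,y)=a(\varphi x,\varphi y)$$
defines an automorphism of $B(\ell^2(\Omega))$ that preserves $H$, $S$ and $U$.

Call a continuous function *basic* if it is bounded by $1$ and has compact support in an open bisection. Basic functions span a dense subspace, and their matrices have at most one nonzero entry in each row and column. A matrix with at most two nonzero entries in each row and column has norm at most twice the supremum of the moduli of its entries.

### Locality and commutation

Given $\delta>0$, write "$x\approx y$ on $J$" if $d(\varphi^kx,\varphi^ky)\le\delta$ for all integers $k\in J$.

**Lemma 3.** *Let $a\in C_c(G^s)$ or $a\in C_c(G^h)$, and let $\eta>0$. For all sufficiently small $\delta$, the following holds. If $t\ge0$ and*
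$$x\approx x',\ y\approx y'\ \text{ on }(-\infty,t],\qquad x\approx y,\ x'\approx y'\ \text{ on }[t,\infty),$$
*then $|a(x,y)-a(x',y')|\le\eta$. For $G^h$, the time-reversed statement also holds.*

*Proof.* Choose $N$ so that the support of $a$ satisfies the inequalities defining $K_N$ with $\varepsilon_0/2$ in place of $\varepsilon_0$. Let $\delta\le\varepsilon_0/4$. If one of the two pairs lies in the support, both lie in $K_N$ by the triangle inequality. Since $d(x,x'),d(y,y')\le\delta$, the claim follows from uniform continuity of $a$ on $K_N$. ∎

**Lemma 4.** *For $a\in S$ and $b\in H$, we have $ab,ba\in S$ and $\|a\alpha^n(b)-\alpha^n(b)a\|\to0$ as $n\to+\infty$.*

*Proof.* We may assume that $a$ and $b$ are basic. The inclusion $G^s\to G^h$ is continuous, so $ab$ and $ba$ are continuous functions on $G^s$. By the triangle inequality they are supported in some $K_N^s$. This proves the first claim.

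Put $b_n=\alpha^n(b)$ and $t=\lfloor n/2\rfloor$. Given $\eta$, choose $\delta$ as in Lemma 3 for both $a$ and $b$. Consider a nonzero entry
$$(ab_n)(x,z)=a(x,y)\,b_n(y,z).$$
As $n\to\infty$, the orbits of $x$ and $y$ become uniformly close on $[t,\infty)$, and those of $y$ and $z$ become uniformly close on $(-\infty,t]$. So for all large $n$, independently of the entry, the point $y'=\varphi^{-t}[\varphi^tz,\varphi^tx]\in\Omega$ is defined, and
$$x\approx y',\ y\approx z\ \text{ on }(-\infty,t],\qquad x\approx y,\ y'\approx z\ \text{ on }[t,\infty).$$
Apply Lemma 3 to $a$ at time $t\ge 0$, and its reversal to $b$ at time $t-n\le0$. This gives
$$|a(x,y)-a(y',z)|\le\eta,\qquad |b_n(y,z)-b_n(x,y')|\le\eta.$$
The product $b_n(x,y')a(y',z)$ is either zero or equal to $(b_na)(x,z)$. Thus every entry of $ab_n$ is within $2\eta$ of zero or of the corresponding entry of $b_na$. Applying this to $a^*,b^*$ gives the same statement with the two products exchanged. Hence the entries of $ab_n-b_na$ have modulus at most $4\eta$, and its norm is at most $8\eta$. ∎

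### Compression to a rectangle

Let $V^s$ and $V^u$ be small open local stable and unstable sets of $o$. The map $(u,v)\mapsto u*v:=[v,u]$ identifies $V^s\times V^u$ with an open set $R\subset X$. The orbit of $u*v$ approaches that of $u$ in backward time and that of $v$ in forward time, uniformly in $u,v$.

Put $\Omega^-=\Omega\cap V^s$ and $\Omega^+=\Omega\cap V^u$. Then $\Omega\cap R=\Omega^-\times\Omega^+$, and $W^u\cap R$ is the disjoint union of the open subsets $u*V^u$ of $W^u$, for $u\in\Omega^-$. In these coordinates, as topological groupoids,
$$G^h|_R=G^u|_{V^s}\times G^s|_{V^u},\qquad G^s|_{W^u\cap R}=(\Omega^-\times\Omega^-)\times G^s|_{V^u},$$
where $\Omega^-$ is discrete.

Let $U_0=C^*(G^u|_{V^s})$ and $S_0=C^*(G^s|_{V^u})$. These are hereditary subalgebras of $U$ and $S$. Let $P$ be the projection of $\ell^2(\Omega)$ onto $\ell^2(\Omega^-)\otimes\ell^2(\Omega^+)$. On the range of $P$ we obtain hereditary subalgebras
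$$U_0\otimes S_0\subset H,\qquad \mathcal K(\ell^2(\Omega^-))\otimes S_0\subset S.\tag{3}$$

The next lemma says that an element of $S$, shifted far into the past, acts only on the first factor.

**Lemma 5.** *For $a\in S$, the distance from $P\alpha^{-n}(a)P$ to $\mathcal K(\ell^2(\Omega^-))\otimes1$ tends to zero as $n\to+\infty$.*

*Proof.* We may assume that $a$ is basic. Put $a_n=\alpha^{-n}(a)$, and let $k_n$ be the restriction of this matrix to $\Omega^-\times\Omega^-$. A compact subset of $W^u$ is covered by finitely many small local unstable sets, each meeting $V^s$ at most once. So $k_n$ has only finitely many nonzero entries.

Given $\eta$, choose $\delta$ as in Lemma 3. Choose $T$ so that $u*v\approx u$ on $(-\infty,-T]$ for all $u,v$. There are numbers $\varepsilon_n\to0$ such that, for large $n$, $a_n(x,y)\ne0$ implies $y\in X^s(x,\varepsilon_n)$.

Let $x=u*v$ and $y=u'*v'$, and suppose that $a_n(x,y)$ or $(k_n\otimes1)(x,y)$ is nonzero. For large $n$, either case forces $v=v'$, and one of $d(x,y)$ and $d(u,u')$ is at most $\varepsilon_n$. By uniform continuity of the bracket, both distances tend to zero uniformly. Each of the pairs $(x,y)$ and $(u,u')$ lies in a local stable set. Hence, for all large $n$,
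$$x\approx u,\ y\approx u'\ \text{ on }(-\infty,-T],\qquad x\approx y,\ u\approx u'\ \text{ on }[-T,\infty).$$
Lemma 3, with $t=n-T$, gives $|a_n(x,y)-a_n(u,u')|\le\eta$. Therefore $\|Pa_nP-k_n\otimes1\|\le2\eta$. ∎

### Construction of the cut

The subalgebras $C^*(G^s|_{\varphi^nV^u})$ are isomorphic to $S_0$, increase with $n$, and have dense union in $S$. Since $S$ contains a nonzero projection, so does $S_0$. Call it $f^+$, and choose a nonzero projection $f^-\in U_0$ in the same way. By (3),
$$q=f^-\otimes f^+\in H,\qquad E_0=\mathcal K(f^-\ell^2(\Omega^-))\otimes f^+\subset S.$$

Let $Q=(\alpha^n(q))_n$, an element of the ultrapower of $B(\ell^2(\Omega))$. It commutes with $S$ by Lemma 4. Compressing the estimate of Lemma 5 by $q$ and applying $\alpha^n$ gives
$$Qa=QaQ\in E:=\prod\nolimits_\omega\alpha^n(E_0)\qquad(a\in S).\tag{4}$$

Let $r\in S$ be a nonzero projection and put $A=rSr$. By Lemma 4, the map $b\mapsto(r\alpha^n(b)r)_n$ is a unital homomorphism $H\to A_\omega\cap A'$. Since $H$ is simple, the image $p=Qr$ of $q$ is full. By (4), $p\in E$ and $pA\subset pEp$. Lemma 1(a) now shows that $A$ has a cut. By time reversal, so does every nonzero unital corner of $U$.

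Finally, $qHq=f^-Uf^-\otimes f^+Sf^+$ by (3). Since $H$ is simple and unital, it is isomorphic to a corner of a matrix algebra over $qHq$. So $H$ has a cut by Lemma 1(b). Proposition 2 completes the proof of Theorem B. ∎

## 4. Proof of Theorem A

We use the case $K=1$ of Wieler's theorem [Wi, Theorem A and Section 3]. Balls are closed.

**(W)** *Let $h$ be a continuous surjection of a compact metric space, and let $\lambda>1$ and $\beta>0$. Suppose that*
$$d(hx,hy)\le\lambda^{-1}d(h^2x,h^2y)\quad\text{if }d(x,y)\le\beta,\tag{5}$$
$$hB(hx,\varepsilon)\subset h^2B(x,\varepsilon/\lambda)\quad\text{if }0<\varepsilon\le\beta.\tag{6}$$
*Then the inverse limit, with metric $\sup_i\lambda^{-i}d(x_i,y_i)$, is a Smale space with totally disconnected local stable sets. For small $\varepsilon$, $X^s(x,\varepsilon)$ is the $\varepsilon$-ball about $x$ in $\{y:y_0=x_0\}$, and $X^u(x,\varepsilon)=\{y:d(x_i,y_i)\le\varepsilon\text{ for all }i\}$.*

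**Lemma 6.** *A suitable power of a 1-solenoid is a mixing Smale space. Its local stable sets are totally disconnected and its local unstable sets are arcs.*

*Proof.* Replace $h$ by a power so that flattening holds with $k=1$.

We first choose the usual constant-slope metric. By mixing, the edge transition matrix is primitive. Let $\lambda$ be its Perron eigenvalue and $(\ell_e)$ a positive eigenvector. Give length $\lambda^{-n}\ell_e$ to each interval that $h^n$ maps homeomorphically onto the open edge $e$. The eigenvector equation makes these lengths additive under subdivision. By expansion, the intervals shrink to points as $n\to\infty$. So $\lambda>1$, and we obtain a compatible path metric in which $h$ multiplies lengths by $\lambda$.

Call a path *legal* if it is, up to reparametrization, the restriction of some $h^n$ to a subinterval of an edge. Legal paths are locally injective, so short ones are geodesic arcs. The map $h$ preserves legality. By mixing, $\Gamma=h^n(J)$ for some $n$ and some compact interval $J$ inside an open edge. Hence every point is the centre of a legal arc of some fixed radius.

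If $\varepsilon$ is small and $L$ is a legal arc of radius $\varepsilon$ centred at $x$, then
$$hB(x,\varepsilon)=hL.\tag{7}$$
Indeed, by flattening and compactness, the left side lies in an arc. Each of its points is joined to $hx$ within that arc by a path of length at most $\lambda\varepsilon$. The subarc $hL$ already extends this far on both sides of $hx$.

Since $h$ multiplies distances on $hL$ by $\lambda$, (7) gives (5). If $L$ has radius $\varepsilon/\lambda$ and centre $x$, then (7) gives $hB(hx,\varepsilon)=h^2L$, and hence (6). So (W) applies. Every nonempty open subset of $\Gamma$ is mapped onto $\Gamma$ by all large powers of $h$, so the Smale space is mixing.

For $x\in X$, put $L_i=hB(x_{i+1},\lambda^{-i-1}\varepsilon)$. By (7), these are legal arcs, and $h:L_{i+1}\to L_i$ is a homeomorphism. By (5), $X^u(x,\varepsilon)=\varprojlim L_i$. Thus $y\mapsto y_0$ identifies $X^u(x,\varepsilon)$ with the arc $L_0$. ∎

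**Lemma 7.** *For a 1-solenoid, both $S$ and $U$ contain nonzero projections.*

*Proof.* In $U$, take the indicator function of a nonempty compact open subset of $W^s$.

For $S$, choose three points of $\Omega$ in the interval $V^u$. They are stably equivalent, so $G^s$ gives germs of homeomorphisms between them with $\gamma_{13}=\gamma_{12}\gamma_{23}$. At least one of these three germs is increasing. After restricting and possibly inverting it, we have an increasing homeomorphism
$$\gamma:[s,s']\to[t,t'],\qquad s<s'<t<t',$$
whose graph lies in an open bisection of $G^s$.

Let $g$ be a continuous function that vanishes outside $[s,t']$, increases from $0$ to $1$ on $[s,s']$, equals $1$ on $[s',t]$, and satisfies $g(\gamma x)=1-g(x)$. Put $f(x,x)=g(x)$ for all $x$, and
$$f(x,\gamma x)=f(\gamma x,x)=\sqrt{g(x)(1-g(x))}\qquad(x\in[s,s']).$$
Let all other entries be zero. Then $f\in C_c(G^s)$. Its matrix is a direct sum of zeros, ones and rank-one $2\times2$ projections, so $f$ is a nonzero projection. ∎

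*Proof of Theorem A.* By Lemmas 6 and 7 and Theorem B, the algebras $H$, $f^+Sf^+$ and $f^-Uf^-$ have tracial rank zero and a unique tracial state. By Brown's theorem [Br],
$$S\otimes\mathcal K\cong f^+Sf^+\otimes\mathcal K,\qquad U\otimes\mathcal K\cong f^-Uf^-\otimes\mathcal K.$$
In particular, all three unital algebras are simple, separable and nuclear, and satisfy the UCT. Now apply (L). ∎

## 5. Supplement: orientation

A pre-solenoid is *oriented* if its edges can be directed so that $h$ preserves direction everywhere or reverses it everywhere.

**Theorem C** (Thomsen [T1]). *The group $K_0(S)$ is torsion free, and the following holds.*

| | $K_1(S)$ | $K_1(U)$ | torsion of $K_0(U)$ |
|---|---|---|---|
| oriented | $\mathbb Z$ | $\mathbb Z$ | $0$ |
| not oriented | $\mathbb Z_2$ | $0$ | $\mathbb Z_2$ |

*Each of the three algebras in Theorem A is AT if and only if the pre-solenoid is oriented.*

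The extension and the dihedral action below are ideas from [T1]; for the former, see also [DY].

*Proof.* Passing to a power does not change the legal paths and preserves (7). So we may take the fixed point $o$ with $o_0$ inside an edge.

By Lemma 6, each unstable class $\bigcup_n\varphi^nX^u(\varphi^{-n}x,\varepsilon)$ is a line, which we call a *leaf*. Along a leaf, the zeroth coordinate traces a bi-infinite path whose finite pieces are legal. For every $n$, this path is the image of an edge path under $h^n$. By mixing, every legal path therefore occurs in it, up to reversal, with bounded gaps. Let $w:\mathbb R=W^u\to\Gamma$ be the path of the leaf through $o$.

If the original map is oriented, no legal path crosses an edge in both directions, so neither does $w$. Conversely, suppose that $w$ crosses each edge in only one direction, and direct the edges accordingly. Then every legal path runs entirely forwards or entirely backwards. Applying this to the finite pieces of $h\circ w$, with $h$ the original map, shows that $h$ is oriented.

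*The stable algebra.* Let $R_n$ consist of the pairs $(s,t)$ at which the germs of $h^nw$ agree up to reversal. These are increasing open subrelations of $G^s$, each isomorphic to $R_0$ by $\varphi^n$. By (W) and (7), their union is $G^s$.

Restriction to $w^{-1}(\text{vertices})$ gives an extension
$$0\to\bigoplus_{\text{edges}}C_0(0,1)\otimes\mathcal K\to C^*(R_0)\to\bigoplus_{\text{turns}}\mathcal K\to0,$$
where a *turn* is a two-edge subpath of $w$, up to reversal. By the six-term sequence, $K_0(C^*(R_0))$ embeds in a free abelian group. So $K_0(S)$ is torsion free.

To compute the boundary map, lift a rank-one projection at a turn to a bump function in $C_0(\mathbb R)$. This shows that $K_1(C^*(R_0))$ is generated by the directed edges, subject to $[\bar e]=-[e]$ and to $[e]=[e']$ whenever $e'$ follows $e$ in $w$. The group is thus $\mathbb Z$ in the oriented case and $\mathbb Z_2$ otherwise. At every stage it is generated by the image of $K_1(C_0(\mathbb R))$, so the connecting maps are isomorphisms. This gives $K_1(S)$.

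*The unstable algebra.* The set $Z=\{z:z_0=o_0\}$ is compact and open in $W^s$. Let $\Sigma=Z\times\{\pm\}$, where the sign specifies a direction at $o_0$, and hence along the leaf through $z$. Let $\sigma_1$ reverse the direction. Let $\sigma_2$ move along the leaf to the next point of $Z$ and then reverse the direction.

The gaps are bounded, so $\sigma_2$ is continuous by (7), and its graph is uniformly backward asymptotic. The group $\mathbb Z_2*\mathbb Z_2$ generated by the two involutions acts freely and transitively on the directed points of $Z$ in each leaf. Its transformation groupoid is therefore $G^u|_Z\times\{\pm\}^2$. Hence $U$ is Morita equivalent to $C(\Sigma)\rtimes(\mathbb Z_2*\mathbb Z_2)$.

Natsume's six-term sequence [Na] has the form
$$\cdots\to K_*(C(\Sigma))\to\bigoplus_{i=1,2}K_*(C(\Sigma)\rtimes_{\sigma_i}\mathbb Z_2)\to K_*(U)\to\cdots.$$
As the involutions are free, it identifies $K_1(U)$ and $K_0(U)$ with the kernel and cokernel of
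$$\partial:C(\Sigma,\mathbb Z)\to C(\Sigma/\sigma_1,\mathbb Z)\oplus C(\Sigma/\sigma_2,\mathbb Z),\qquad \partial g=(g+g\sigma_1,\ g+g\sigma_2).$$

For an abelian group $M$, the kernel of $\partial\otimes M$ consists of the locally constant $g:\Sigma\to M$ with $g\sigma_1=g\sigma_2=-g$. Such a function takes a single value $m$ on the forward directions along $W^u$. By density, it is determined by $m$.

In the oriented case every $m$ occurs: take $g(z,\pm)=\pm m$.

Otherwise some legal path crosses an edge in both directions. Applying a power of $h$ shows that $w$ crosses $o_0$ in opposite directions, at points $z,z'$ say. Choose $n$ so that $g$ depends only on the sign and the $n$th coordinate. The points $\varphi^nz$ and $\varphi^nz'$ have the same $n$th coordinate and opposite forward signs. Hence $m=-m$. Conversely, every constant $m$ with $2m=0$ lies in the kernel.

So the kernel is $M$ in the oriented case and $\{m:2m=0\}$ otherwise. Taking $M=\mathbb Z$ gives $K_1(U)$. By the algebraic universal coefficient theorem, the torsion subgroup of $\operatorname{coker}\partial$ is
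$$\ker(\partial\otimes\mathbb Q/\mathbb Z)\big/\big((\ker\partial)\otimes\mathbb Q/\mathbb Z\big),$$
which is $0$ and $\mathbb Z_2$ in the two cases.

*The AT property.* By (3) and simplicity, $H$ is Morita equivalent to $U\otimes S$. In the oriented case, the Künneth theorem shows that all three algebras have torsion-free K-theory, so they are AT by (L).

In the other case, $K_1(S)$ and $K_0(U)$ have torsion. So does $K_1(H)$, which contains $K_0(U)\otimes\mathbb Z_2$. This group is nonzero because the element of order two in $K_0(U)$ is not divisible by two. Since AT-algebras have torsion-free K-theory, none of the three algebras is AT. ∎
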